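\documentclass[prl,twocolumn,10pt,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Strange Magnetic Moment and Charge Radius of the Nucleon in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the finite-volume corrections to the strange magnetic moment and charge radius of the nucleon and use them to take the infinite-volume limit at the physical point. To all orders in the pion-nucleon effective theory, the leading correction to the moment is proportional to the moment itself, with a coefficient fixed by the pion-nucleon coupling. It differs from both forms used in lattice extrapolations so far. We also obtain the complete corrections to the moment and the radius through relative order $m_\pi^3$. Each contains one further constant, which can be read from the pion-mass dependence. Applied to the published continuum results of the Extended Twisted Mass Collaboration, the formulas give $G_M^s(0)=-0.0177(21)\,\mu_N$ and $\langle r_s^2\rangle_E=-0.0055(6)\,\text{fm}^2$. These errors are six and three times smaller than those of the best earlier determination that accounts for the volume. No new lattice data are reported, and the statistical errors are those of the input.
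\end{abstract}

\maketitle

The nucleon has no valence strange quarks, so its strange form factors $G^s_{E,M}$ probe the quark sea directly. They can be isolated in parity-violating electron scattering~\cite{PV}, and they enter the extraction of the weak charge of the proton. Experiment has not yet separated from zero either the moment $\mu^s=G_M^s(0)$ or the squared radius $r_s^2\equiv\langle r_s^2\rangle_E=-6\,dG_E^s/dQ^2|_{0}$~\cite{Maas}.

Lattice QCD has done so. After a calculation at $m_\pi=317$ MeV~\cite{Green}, the $\chi$QCD Collaboration included the physical pion mass and found $\mu^s=-0.064(17)$ and $r_s^2=-0.0043(21)\,\text{fm}^2$~\cite{Sufian}. The Mainz group obtained $-0.020(13)$ and $-0.0046(18)\,\text{fm}^2$~\cite{Mainz}. The most precise values are those of the Extended Twisted Mass Collaboration (ETMC)~\cite{ETM19,ETM26}, which took the continuum limit at physical quark masses:
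\begin{align}
\mu^s&=-0.01792(195)(18),\nonumber\\
r_s^2&=-0.00545(49)(26)\ \text{fm}^2. \label{etm}
\end{align}

These values refer to boxes with $3.6\le m_\pi L\le3.9$ and carry no volume error. The two earlier treatments of the volume do not settle what that error is. Reference~\cite{Sufian} fitted the form $A_5m_\pi(1-2/m_\pi L)e^{-m_\pi L}$, which was derived for the isovector moment~\cite{Beane}. With its $A_5=-4.0(2.4)$ and $m_\pi$ in GeV, the effect at $m_\pi L=3.78$ is $-0.0059(35)$, three times the error in Eq.~(\ref{etm}). Reference~\cite{Mainz} kept only kaon loops, whose factor $e^{-m_KL}$ is below $4\times10^{-6}$ in these boxes. Both used empirical forms for the radius.

In this Letter we calculate the corrections. We follow Chen and Savage~\cite{CS}, who applied two-flavor chiral perturbation theory to strange matrix elements in infinite volume, and we extend the mass-shift analysis of L\"uscher~\cite{Luscher} and of Koma and Koma~\cite{Koma}. Our lowest-order loop is the one familiar from other isoscalar spin operators~\cite{DL}. To our knowledge, the all-orders formula (\ref{exact}), the order-$m_\pi^3$ terms of Eq.~(\ref{dmu}), and Eq.~(\ref{dr}) are new.

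We work in isospin-symmetric QCD in a periodic cube of side $L$, and write $m=m_\pi$, $M=m_N$ and $x=mL$. Moments are in nuclear magnetons, without the quark charge. The low-energy theory contains pions and nucleons. It omits only the propagation of strange hadrons around the box, which is of order $e^{-m_KL}$. A source $A_\mu$ coupled to $V^\mu=\bar s\gamma^\mu s$ obeys two rules.

(i) Pions and nucleons have no strangeness, so the source enters only through its field strengths $\bm E$ and $\bm B$.

(ii) $V^\mu$ is isoscalar and odd under $G$ parity, so it has no purely mesonic amplitude with one or two pions, on or off shell.

We first find the large-$L$ behavior of the moment without expanding in $m$. In a weak uniform field, a nucleon at rest has the energy shift
\begin{equation}
\epsilon=-\frac{\mu^s}{2M}\,\bm\sigma\cdot\bm B ,
\end{equation}
and the same relation in the box defines $\mu^s(L)$. Let $g$ be the physical pion-nucleon coupling, and set
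\begin{equation}
\kappa=m\sqrt{1-\frac{m^2}{4M^2}},\qquad \gamma=1-\frac{m^2}{2M^2}.
\end{equation}

We use the following result of Ref.~\cite{Koma}, which holds at $\bm B=0$ to all orders in perturbation theory for $m/M<0.76$. Up to terms that decay at least as fast as $e^{-\sqrt2\kappa L}$, the shift of the nucleon self-energy is the sum of a pion tadpole and a pion-nucleon bubble. Both are built from full infinite-volume propagators and vertices, and both carry a factor $e^{iL\bm k\cdot\bm n}$ summed over the six axis directions $\bm n$. With Euclidean momentum $p=(\bm0,iM)$, the poles of the bubble are at the zeros of
\begin{equation}
D_\pi=k^2+m^2,\qquad D_N=(p-k)^2+M^2 .
\end{equation}
The vertices are analytic in a domain large enough to integrate over $\bm k\cdot\bm n$ by the residue at $D_\pi=0$ and then to move $k_4$ to the real axis. This leaves integrals of order $e^{-mL}$, together with the residue at $D_N=0$. That residue shifts the mass by $9g^2m^2e^{-\kappa L}/(8\pi M^2L)$, which corresponds to the integrand
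\begin{equation}
\frac{3g^2m^2}{2M}\,\frac{e^{iL\bm k\cdot\bm n}}{D_\pi D_N}. \label{bubble}
\end{equation}

The reduction to these graphs and the analyticity domain depend only on the propagator denominators and on the flow of baryon number. By rule (i), a uniform field is a local insertion at zero momentum. At first order it can alter a numerator or repeat a denominator, so both statements remain true. By rule (ii), it leaves the full pion propagator unchanged. The only new singularity is therefore a double pole at $D_N=0$.

After the first integration $D_N=-m^2-2iMk_4$, and the term linear in $\bm B$ has the form
\begin{equation}
\int\frac{d^2k_\perp dk_4}{(2\pi)^3}\,\frac{e^{-Lw}}{2w}
\left[\frac{C_2(\bm k_\perp)}{D_N^2}+\frac{C_1(\bm k_\perp)}{D_N}+\text{regular}\right],
\end{equation}
where $w^2=m^2+\bm k_\perp^2+k_4^2$. At the pole $w^2=\kappa^2+\bm k_\perp^2$, so the residue of the $C_1$ term is $O(e^{-\kappa L}/L)$. The residue of the $C_2$ term differentiates the exponential and is larger by a factor of order $L$. Laplace's method then replaces $C_2(\bm k_\perp)$ by $C_2(0)$ with a relative error $O(1/L)$. To this accuracy the shift is $J(L)\sum_{\bm n}C_2(0)$, where
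\begin{align}
J(L)&=\int\frac{d^4k}{(2\pi)^4}\frac{e^{iL\bm k\cdot\bm n}}{D_\pi D_N^2}
=\frac{L}{16\pi^2}\int_0^1\!du\,\frac{uK_1(\beta L)}{\beta},\nonumber\\
\beta^2&=u^2M^2+(1-u)m^2 . \label{J}
\end{align}

The coefficient $C_2(0)$ involves only on-shell amplitudes. The intermediate nucleon has momentum $-i\kappa\bm n$ and energy $\gamma M$. In its rest frame the field is $\bm B'=\bm B_\parallel+\gamma\bm B_\perp$, with components taken relative to $\bm n$. Its mass therefore shifts by $\epsilon'=-\mu^s\bm\sigma\cdot\bm B'/2M$, which adds $2M\epsilon'$ to $D_N$. The self-energy must also be evaluated at the external energy $M+\epsilon$, which adds $-2\gamma M\epsilon$ to $D_N$. Each pion vertex has the spin structure $\bm\sigma\cdot\bm n$. Expanding Eq.~(\ref{bubble}) gives
\begin{equation}
C_2(0)=3g^2m^2\left[\gamma\epsilon-(\bm\sigma\cdot\bm n)\,\epsilon'\,(\bm\sigma\cdot\bm n)\right].
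\end{equation}
Conjugation by $\bm\sigma\cdot\bm n$ reverses $\bm\sigma_\perp$, so the average of $(\bm\sigma\cdot\bm n)\epsilon'(\bm\sigma\cdot\bm n)$ over the six directions is $(1-2\gamma)\epsilon/3$. Hence $\sum_{\bm n}C_2(0)=6g^2m^2(5\gamma-1)\epsilon$, and
\begin{align}
\mu^s(L)-\mu^s={}&24g^2m^2\left(1-\frac{5m^2}{8M^2}\right)J(L)\,\mu^s\nonumber\\
&+O(e^{-\kappa L}/L). \label{exact}
\end{align}
The saddle point at $u=m^2/2M^2$ gives $J\to m^2e^{-\kappa L}/(32\pi M^3\kappa)$ as $L\to\infty$.

The decay is thus set by the pion mass, and the kaon loop of Ref.~\cite{Mainz} is asymptotically subleading. The coefficient is not a free parameter, and it contains the small factor $\mu^s$. The isovector term adopted in Ref.~\cite{Sufian} arises from the current coupling to the pion, which rule (ii) forbids.

At $x\approx4$ the remainder in Eq.~(\ref{exact}) matters, and lattice calculations use nonzero momentum transfer $\bm q=\bm p'-\bm p$. We treat both points in heavy-baryon chiral perturbation theory~\cite{BKM}, counting $m$, $1/L$, the momenta and $A_\mu$ as one power each. The moment is read from the spin-dependent part of $\bm V$ and the radius from the spin average of $V^0$. At tree level,
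\begin{equation}
\bm V=\frac{i\mu_0}{2M}\bm\sigma\times\bm q,\quad
V^0=-\frac{r_0^2\bm q^2}{6}+\frac{i\mu_0}{2M^2}\bm\sigma\cdot(\bm q\times\bm p). \label{tree}
\end{equation}
These vertices have orders 2 and 3. We keep three further powers, that is, orders up to 5 for $\bm V$ and up to 6 for $V^0$. Two-loop graphs begin at orders 6 and 7, respectively. Graphs in which the source couples to pions alone need three pions by rule (ii) and do not occur before order 7. Couplings to $\bm E$ enter $\bm V$ only through the energy transfer, which is of second order, and their loops begin at order 6.

Consider first the graphs in which Eq.~(\ref{tree}) acts on the nucleon line. A nucleon of momentum $\bm p$ emits a pion of momentum $\bm k$ and energy $\omega$ through the vertex $(g_A/2F)\tau^a\bm\sigma\cdot[\bm k-\omega(2\bm p-\bm k)/2M]$, where $F$ is the pion decay constant. The energy denominator is $\omega+(\bm k^2-2\bm p\cdot\bm k)/2M$. Through order $1/M$, the ratio of the two is $(g_A/2F)\tau^a\bm\sigma\cdot\bm a$ with
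\begin{equation}
\bm a=\frac{\bm k}{\omega}\left(1+\frac{m^2}{2M\omega}\right)
+\frac1M\left(\frac{\bm k\,(\bm k\cdot\bm p)}{\omega^2}-\bm p\right). \label{a}
\end{equation}
Let $\bm a'$ be the same vector for $\bm p'$. Including the normalization of the states, an isoscalar operator $O(\bm p',\bm p)$ receives the correction
\begin{align}
\frac{3g_A^2}{8F^2L^3}\sum_{\bm k}\frac1\omega\Big[&\bm\sigma\cdot\bm a'\,O(\bm p'-\bm k,\bm p-\bm k)\,\bm\sigma\cdot\bm a\nonumber\\
&-\tfrac12(\bm a^2+\bm a'^2)\,O(\bm p',\bm p)\Big]. \label{master}
\end{align}

All sums will reduce to $I_j=L^{-3}\sum_{\bm k}\bm k^2/\omega^j$. Poisson summation gives, up to polynomials in $m^2$ that do not depend on $L$,
\begin{align}
I_2&=\frac{m^3}{4\pi}(1-S),\qquad S=\sum_{\bm n\ne0}\frac{e^{-x_n}}{x_n},\nonumber\\
I_3&=\frac{3m^2}{8\pi^2}\ln m^2-\frac{m^2}{2\pi^2}\sum_{\bm n\ne0}\left[K_0(x_n)-\frac{K_1(x_n)}{x_n}\right],\nonumber\\
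I_4&=-\frac{3m}{8\pi}-\frac{m}{8\pi}\sum_{\bm n\ne0}\left(1-\frac2{x_n}\right)e^{-x_n}. \label{I}
\end{align}
Here $\bm n$ runs over $\mathbb Z^3$ and $x_n=|\bm n|x$.

For $O=\bm V$, the terms of Eq.~(\ref{master}) linear in $\bm p$ or $\bm p'$ through Eq.~(\ref{a}) are odd in $\bm k$ and vanish. Cubic symmetry replaces $(\bm\sigma\cdot\bm k)\bm\sigma(\bm\sigma\cdot\bm k)$ by $-\bm k^2\bm\sigma/3$. The moment changes by
\begin{equation}
-\mu_0\,\frac{g_A^2}{2F^2}\left(I_3+\frac{m^2}{M}I_4\right). \label{magloop}
\end{equation}

The other one-loop graphs contain a tadpole or a pion emitted at the source. Tadpoles on strong vertices only shift the nucleon mass. Since $\bm\sigma\cdot\bm B$ is chirally invariant, isoscalar two-pion source vertices begin at order 4 and their tadpoles at order 6. Parity and time reversal leave a single one-pion source vertex at order 3, namely $\tau^a\bm B\cdot\nabla\pi^a$. Closing its pion on the leading axial vertex gives
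\begin{equation}
\frac1{L^3}\sum_{\bm k}\frac{(\bm B\cdot\bm k)(\bm\sigma\cdot\bm k)}{\omega^2}=\frac{I_2}{3}\,\bm\sigma\cdot\bm B .
\end{equation}
The leading loop correction to the mass in the nuclear magneton is also proportional to $I_2$. Together they add a term $h_MI_2$, with $h_M$ independent of $m$, $L$ and the momenta.

Define $\xi=g_A^2m^2/(4\pi^2F^2)$ and $c_M=h_M/4\pi+3g_A^2\mu_0/(16\pi F^2M)$. Equations (\ref{I}) and (\ref{magloop}) give
\begin{align}
\mu^s&=\mu_0\left(1-\tfrac34\xi\ln m^2\right)+b_Mm^2+c_Mm^3, \label{mum}\\
\mu^s(L)-\mu^s&=R\,\mu^s-c_M\,m^3S, \label{dmu}
\end{align}
where $b_M$ absorbs the scale of the logarithm and
\begin{equation}
R=\xi\sum_{\bm n\ne0}\left[K_0(x_n)-\frac{K_1(x_n)}{x_n}
+\frac{\pi m}{4M}\frac{1+x_n}{x_n}\,e^{-x_n}\right]. \label{R}
\end{equation}
The omitted terms are of fourth order in $m$ at fixed $x$. At this order the shift of $G_M^s$ is the same for all lattice momenta, unlike the isovector one~\cite{Tiburzi}. It can therefore be applied after the extrapolation to $Q^2=0$. Equation (\ref{mum}) also has no term linear in $m$, although the fit of Ref.~\cite{Sufian} includes one.

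The two derivations check each other. Putting $u=\lambda/M$ in Eq.~(\ref{J}) and expanding at fixed $x$ gives
\begin{equation}
16\pi^2M^2J=K_0(x)+\frac{\pi m}{4M}e^{-x}+O(m^2/M^2).
\end{equation}
With $g/M=g_A/F$, Eq.~(\ref{exact}) reproduces both terms of Eq.~(\ref{R}) that decay more slowly than $e^{-x}/x$.

We next consider the spin average of $V^0$, which has four possible one-loop contributions.

First, for the $r_0^2$ vertex the bracket in Eq.~(\ref{master}) is $-\frac12(\bm a-\bm a')^2O$. This is of order $1/M^2$ and lies beyond our accuracy.

Second, for the spin-orbit vertex we use
\begin{equation}
\tfrac12\text{Tr}\,[\bm\sigma\cdot\bm a'\,\bm\sigma\cdot\bm v\,\bm\sigma\cdot\bm a]=i\bm v\cdot(\bm a\times\bm a'),
\end{equation}
with $\bm v=\bm q\times(\bm p-\bm k)$ and $\bm a\times\bm a'=\bm q\times\bm k/M\omega$. The result is $g_A^2\mu_0\bm q^2I_2/(8F^2M^3)$.

Third, there are one-pion vertices of order 4 containing $\bm E$. By parity, each is $\bm q$ times either two three-momenta or a second-order scalar such as $\omega^2$ or $m^2$. In the loop it multiplies $\bm\sigma\cdot\bm k/\omega^2$, so only its part linear in $\bm k$ survives. The spin average is $I_2$ times $\bm q^2$ or $\bm q\cdot(\bm p+\bm p')$. Hermiticity and $PT$ invariance make it symmetric in $\bm p$ and $\bm p'$, which excludes the second structure.

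Fourth, an isoscalar two-pion vertex of order 4 containing $\bm E$ has exactly one spatial derivative on the pions, again by parity. Its tadpole is odd in $\bm k$ and vanishes.

The whole loop correction to $G_E^s$ is thus a constant times $Q^2I_2$, and Eq.~(\ref{I}) gives
\begin{align}
r_s^2&=r_0^2+b_Em^2+c_Em^3, \label{rm}\\
r_s^2(L)-r_s^2&=-c_E\,m^3S. \label{dr}
\end{align}
There is no volume correction of order $m^2$. As for the nucleon mass~\cite{AliKhan,Beane}, the correction of order $m^3$ is fixed by the cubic term in the mass dependence.

\begin{table}[t]
\caption{\label{tab:RS}The functions $R$ and $S$ for $g_A=1.275$, $F=92.2$ MeV and $M=939$ MeV. The shells $\bm n^2=1,2,3,4,5,6$, with multiplicities $6,12,8,6,24,24$, supply more than $99\%$ of each sum.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Ensemble & $m$ (MeV) & $x$ & $R$ & $S$\\ \hline
ETMC B~\cite{ETM19,ETM26} & 140 & 3.62 & 0.0144 & 0.063\\
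ETMC C~\cite{ETM26} & 136.7 & 3.78 & 0.0112 & 0.050\\
ETMC D~\cite{ETM26} & 140.8 & 3.90 & 0.0103 & 0.042\\
ETMC E~\cite{ETM26} & 136.5 & 3.79 & 0.0110 & 0.049\\
H105~\cite{Mainz} & 278 & 3.89 & 0.051 & 0.043\\
LHPC~\cite{Green} & 317 & 5.9 & 0.007 & 0.003
\end{tabular}
\end{ruledtabular}
\end{table}

We now apply these formulas to published results. Table~\ref{tab:RS} lists $R$ and $S$. For Eq.~(\ref{etm}) we take $m=138$ MeV, $R=0.011(4)$ and $m^3S=1.24(50)\times10^{-4}\,\text{GeV}^3$. The central values are averages over the three finer ensembles. The errors cover both ensemble B and an unweighted linear extrapolation of all four in the squared lattice spacing.

To constrain $c_M$ and $c_E$ without assuming that they are small, we add two heavier pion masses:
\begin{equation}
\begin{array}{ccc}
m\ (\text{MeV})&\mu^s(L)&r_s^2(L)\ (\text{fm}^2)\\
278&-0.0205(134)&-0.0044(20)\\
317&-0.0184(57)&-0.0054(16)
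\end{array}
\end{equation}
The second row is from Ref.~\cite{Green}. The first is the summation-method result on ensemble H105 of Ref.~\cite{Mainz}, whose statistical errors are $0.0044$ and $0.0010\,\text{fm}^2$. To these we have added in quadrature the full systematic errors of that work, $0.0116$ and $0.0013\,\text{fm}^2$, and an allowance of $25\%$ for the lighter strange quark on H105.

Label the three masses in increasing order. The combination $\mathcal D[f]=f_2-0.285f_1-0.715f_3$ annihilates $1$ and $m^2$. Equations (\ref{mum}), (\ref{dmu}), (\ref{rm}) and (\ref{dr}) then imply
\begin{align}
c_M\,\mathcal D[m^3(1-S)]&=\mathcal D[\mu^s(L)]-\mu^s\,\mathcal D[R-\tfrac34\xi\ln m^2],\nonumber\\
c_E\,\mathcal D[m^3(1-S)]&=\mathcal D[r_s^2(L)].
\end{align}
The known functions give $\mathcal D[m^3(1-S)]=-0.00285\,\text{GeV}^3$ and $\mathcal D[R-\frac34\xi\ln m^2]=0.084$. The data give $\mathcal D[\mu^s(L)]=-0.0022(140)$ and $\mathcal D[r_s^2(L)]=0.0010(23)\,\text{fm}^2$. Therefore
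\begin{align}
c_M&=0.2(4.9)\ \text{GeV}^{-3},\nonumber\\
c_E&=-0.35(80)\ \text{fm}^2\,\text{GeV}^{-3}. \label{c}
\end{align}
These loose constraints are sufficient because $m^3S$ is small at the physical point.

Higher orders include the $\Delta$ resonance and the momentum dependence of the shift, which enters because the fits of Ref.~\cite{ETM26} extend to $Q^2\approx1\,\text{GeV}^2$. We assign them an error of $1.1\%$ of each observable, the full size of $R$.

The $\Delta$ loop tests this choice. With large-$N_c$ couplings~\cite{DJM} and mass splitting $\Delta$, it adds $\mu^s(g_A^2/2F^2)L^{-3}\sum_{\bm k}\bm k^2/[\omega(\omega+\Delta)^2]$, which cancels the $I_3$ term of Eq.~(\ref{magloop}) at $\Delta=0$. We write
\begin{equation}
\frac1{\omega(\omega+\Delta)^2}=\frac2\pi\int_0^\infty\!\frac{d\lambda}{\omega^2+\lambda^2}\,\frac{\Delta^2-\lambda^2}{(\Delta^2+\lambda^2)^2},
\end{equation}
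use the volume term of $I_2$ at mass $\sqrt{m^2+\lambda^2}$, and bound the last factor in modulus by $1/\Delta^2$. The relative shift is then at most $\xi(m/\Delta)^2\sum_{\bm n\ne0}K_1''(x_n)/x_n$. For $\Delta=293$ MeV this is $0.13\%$ on ensemble B, well inside the assigned error.

With all errors added in quadrature, the volume effects contained in Eq.~(\ref{etm}) are
\begin{align}
\mu^s(L)-\mu^s&=-0.00023(65),\nonumber\\
r_s^2(L)-r_s^2&=+0.00004(12)\ \text{fm}^2 .
\end{align}
The first error is five times smaller than that implied by the fit of Ref.~\cite{Sufian}. At physical quark masses, in the continuum and in infinite volume, we obtain
\begin{align}
G_M^s(0)&=-0.01769(195)(18)(65)\ \mu_N,\nonumber\\
\langle r_s^2\rangle_E&=-0.00549(49)(26)(12)\ \text{fm}^2. \label{final}
\end{align}
The first two errors are the statistical and fit errors of Ref.~\cite{ETM26}, and the third is from the volume.

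The third error is an estimate and not a rigorous bound. In particular, Eq.~(\ref{c}) uses the truncated expansion up to $m=317$ MeV. Even with the errors in Eq.~(\ref{c}) tripled, the volume errors would stay below the statistical ones. We do not improve the statistical precision of Ref.~\cite{ETM26} or its treatment of excited states and of the $Q^2$ dependence, and we do not include isospin breaking.

\begin{table}[t]
\caption{\label{tab:comp}Continuum results at the physical point, with total errors and the treatment of the volume.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\mu^s$ & $r_s^2$ (fm$^2$) & Volume\\ \hline
$\chi$QCD~\cite{Sufian} & $-0.064(17)$ & $-0.0043(21)$ & isovector form\\
Mainz~\cite{Mainz} & $-0.020(13)$ & $-0.0046(18)$ & kaon loop\\
ETMC~\cite{ETM26} & $-0.0179(20)$ & $-0.00545(55)$ & not included\\
Eq.~(\ref{final}) & $-0.0177(21)$ & $-0.00549(57)$ & derived
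\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:comp} compares Eq.~(\ref{final}) with earlier work. The error of the moment is eight times smaller than in Ref.~\cite{Sufian}, and that of the radius is nearly four times smaller. The moments of Refs.~\cite{Sufian} and \cite{ETM26} differ by $0.046(17)$. The finite size of the ETMC boxes is far too small an effect to account for this difference.

In conclusion, the leading volume dependence of the strange magnetic moment is fixed to all orders by the moment itself and the pion-nucleon coupling. Through relative order $m_\pi^3$, the remaining volume dependence of the moment, and all of that of the charge radius, follow from their pion-mass dependence. These results replace the forms used in earlier extrapolations and supply the infinite-volume limit that the most precise lattice calculation lacked. The values $G_M^s(0)=-0.0177(21)\,\mu_N$ and $\langle r_s^2\rangle_E=-0.0055(6)\,\text{fm}^2$ are each more than eight standard deviations from zero and can be used directly in analyses of parity-violating scattering.

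\begin{thebibliography}{99}
\bibitem{PV} D.~B.~Kaplan and A.~Manohar, Nucl. Phys. B {\bf 310}, 527 (1988); R.~D.~McKeown, Phys. Lett. B {\bf 219}, 140 (1989); D.~H.~Beck, Phys. Rev. D {\bf 39}, 3248 (1989).
\bibitem{Maas} F.~E.~Maas and K.~D.~Paschke, Prog. Part. Nucl. Phys. {\bf 95}, 209 (2017).
\bibitem{Green} J.~Green {\it et al.}, Phys. Rev. D {\bf 92}, 031501 (2015), arXiv:1505.01803.
\bibitem{Sufian} R.~S.~Sufian, Y.-B.~Yang, A.~Alexandru, T.~Draper, J.~Liang, and K.-F.~Liu, Phys. Rev. Lett. {\bf 118}, 042001 (2017), arXiv:1606.07075.
\bibitem{Mainz} D.~Djukanovic, K.~Ottnad, J.~Wilhelm, and H.~Wittig, Phys. Rev. Lett. {\bf 123}, 212001 (2019), arXiv:1903.12566, Eqs.~(17)--(20) and Tables I and III.
\bibitem{ETM19} C.~Alexandrou {\it et al.}, Phys. Rev. D {\bf 101}, 031501 (2020), arXiv:1909.10744.
\bibitem{ETM26} C.~Alexandrou {\it et al.}, arXiv:2603.26600; see also arXiv:2603.26591.
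\bibitem{Beane} S.~R.~Beane, Phys. Rev. D {\bf 70}, 034507 (2004), hep-lat/0403015.
\bibitem{CS} J.-W.~Chen and M.~J.~Savage, Phys. Rev. D {\bf 66}, 074509 (2002), hep-lat/0207022.
\bibitem{Luscher} M.~L\"uscher, Commun. Math. Phys. {\bf 104}, 177 (1986).
\bibitem{Koma} Y.~Koma and M.~Koma, Nucl. Phys. B {\bf 713}, 575 (2005), hep-lat/0406034, Sec.~3 and Eqs.~(10) and (48).
\bibitem{DL} W.~Detmold and C.-J.~D.~Lin, Phys. Rev. D {\bf 71}, 054510 (2005).
\bibitem{BKM} V.~Bernard, N.~Kaiser, and U.-G.~Mei{\ss}ner, Int. J. Mod. Phys. E {\bf 4}, 193 (1995).
\bibitem{Tiburzi} B.~C.~Tiburzi, Phys. Rev. D {\bf 77}, 014510 (2008), arXiv:0710.3577.
\bibitem{AliKhan} A.~Ali~Khan {\it et al.}, Nucl. Phys. B {\bf 689}, 175 (2004).
\bibitem{DJM} R.~F.~Dashen, E.~Jenkins, and A.~V.~Manohar, Phys. Rev. D {\bf 49}, 4713 (1994).
\end{thebibliography}

\end{document}
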